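\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{exa}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\scrK}{\mathscr{K}}
\newcommand{\scrE}{\mathscr{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Spec}{\operatorname{Spec}}
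\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\mathrm{ind}}

\begin{document}

\title[Stable motivic homotopy and polynomial homotopy]{Stable motivic homotopy classes are polynomial homotopy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to every smooth affine scheme $V$ over a commutative ring $\ell$ an explicit sequence of $\ell$-algebras $A_n$, each with finitely many generators and one relation. We prove that the stable motivic homotopy groups of $V$ over any commutative unital $\ell$-algebra are colimits of sets of polynomial homotopy classes of morphisms from $A_n$ to algebras of polynomials on cubes. The formula involves no sheafification and needs no regularity. It rests on the fact that Milnor excision implies Nisnevich descent for finitary homotopy invariant functors. We apply it to settle a question of Garkusha. His space $\scrK^\sigma(\C,\C)$ is not equivalent to $\Omega^\infty\Sigma^\infty S^0$, but it becomes so once the algebras defining it are regarded as ind-algebras.
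\end{abstract}

\maketitle

\section{Introduction}

The stable motivic homotopy category $\SH(R)$ of a commutative ring $R$ goes back to Morel and Voevodsky \cite{MV,Vo}. Its objects represent the cohomology theories on smooth $R$-schemes with the following properties:
\begin{enumerate}
\item[(H)] \emph{Homotopy invariance.} The projections $U\times\A^1\to U$ induce isomorphisms.
\item[(N)] \emph{Nisnevich descent.} Nisnevich squares give Mayer--Vietoris sequences.
\item[(S)] \emph{Stability.} The theory has deloopings with respect to $S^1$ and to the pointed scheme $\G=(\A^1\setminus 0,1)$.
\end{enumerate}
Enforcing (H) may destroy (N) and conversely, so morphisms in $\SH(R)$ are defined through an infinite iteration of the two localizations. It is a basic problem to describe them \emph{naively}, that is, by polynomial maps up to polynomial homotopy. The bivariant theories of algebras of Corti\~nas--Thom \cite{CT} and Garkusha \cite{G1} do have naive descriptions, but they use a different axiom in place of (N):
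\begin{enumerate}
\item[(E)] \emph{Excision.} Extensions of algebras give long exact sequences.
\end{enumerate}
In \cite{G2} Garkusha built the universal theory of algebras with properties (H), (E) and (S). He asked in the introduction of that paper whether, for a suitable category of commutative $\C$-algebras, the mapping space $\scrK^\sigma(\C,\C)$ of this theory is $\Omega^\infty\Sigma^\infty S^0$. The corresponding statement for $\SH(\C)$ is a theorem of Levine \cite{Le}. Here we connect the two sets of axioms. This solves the first problem for affine sources and smooth affine targets, and it leads to an answer to Garkusha's question.

Our starting point is a theorem of Rodr\'\i guez Cirone \cite{RC}. Using certain multiplication morphisms, he identified the homotopy groups of the simplicial mapping space between two algebras with sets of polynomial homotopy classes:
\[\pi_m\Hom(C,B^\Delta)\cong[C,B^{\fS_m}_\bullet].\]
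Here $B^{\fS_m}_\bullet$ consists of the $B$-valued piecewise polynomial functions on the $m$-cube that are zero on its boundary. We shall show that these sets compute stable motivic homotopy groups. Fix a commutative unital ring $\ell$, put $\sigma=(t-1)\ell[t^{\pm1}]$, and write $\sigma^nB=\sigma^{\otimes n}\otimes_\ell B$.

\begin{thm}[Theorem \ref{thm:main} and Lemma \ref{lem:all}]\label{thm:A}
Let $g\in\ell[p_1,\dots,p_d]$ satisfy $g(0)=0$, and suppose that $g$ and its partial derivatives generate the unit ideal. Let $X$ be the hypersurface $g=0$, pointed at the origin. Let $A_n$ be the commutative nonunital $\ell$-algebra with generators $p_1,\dots,p_d,u_1,v_1,\dots,u_n,v_n$ and the relation
\[g(p)=\sum_{i=1}^n(u_i+u_iv_i).\]
For every commutative unital $\ell$-algebra $R$ and all $m,q\in\Z$ there is an isomorphism, natural in $R$,
\begin{equation}\label{eq:main}
\Hom_{\SH(R)}\left(S^m\wedge\G^{\wedge q},\Sigma^\infty X_R\right)\cong\colim_n\left[A_n,(\sigma^{n+q}R)^{\fS_{n+m}}_\bullet\right].
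\end{equation}
Moreover, for every smooth affine $\ell$-scheme $V$ there are such a polynomial $g$ and an integer $c$ with $\Sigma^\infty X\simeq S^c\wedge\G^{\wedge c}\wedge\Sigma^\infty V_+$.
\end{thm}

The transition functions in \eqref{eq:main} are explicit polynomial substitutions. If $R$ is smooth over $\ell$, the left hand side is the group of morphisms from $S^m\wedge\G^{\wedge q}\wedge\Sigma^\infty\Spec(R)_+$ to $\Sigma^\infty X$ in $\SH(\ell)$.

Naive descriptions were known for special targets. Asok--Hoyois--Wendt \cite{AHW1,AHW2}, extending work of Morel, obtained them unstably for many homogeneous spaces. These include the quadrics that model motivic spheres; see \cite{ADF} and \cite[Theorem 1.1.1]{AF}. Their method uses homotopy invariance of torsors, and so it requires regular sources. For a general smooth variety the singular construction does not give the motivic localization \cite{BHS}. In the stable setting, Garkusha--Panin \cite{GP} described the suspension spectrum of any smooth variety over an infinite perfect field by means of framed correspondences, up to Nisnevich localization. Theorem \ref{thm:A} allows any smooth affine target and any affine source over any ring, and it computes global sections directly. We make no claim about unstable homotopy classes.

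The proof has two steps. First we show that the right hand side of \eqref{eq:main} satisfies excision. The mechanism is that of Cuntz \cite{Cu}, as adapted in \cite{CT} and \cite[Excision Theorem A]{G1}. Those papers use kernels of universal extensions, which are infinitely generated. We observe that exactness is not needed in the argument, so that the finitely presented algebras $A_n$ can be used instead. The resulting theory is then \emph{finitary}, meaning that it commutes with filtered colimits. The second step is the following result.

\begin{thm}[see Theorem \ref{thm:descent}]\label{thm:B}
A finitary homotopy invariant functor on commutative algebras that satisfies Milnor excision also satisfies Nisnevich descent.
\end{thm}

This goes in the direction opposite to the theorem of Elmanto--Hoyois--Iwasa--Kelly \cite{EHIK} that motivic spectra satisfy Milnor excision, which we do not use. The geometric input for Theorem \ref{thm:A} is that the hypersurface $uw=g(p)$ models the $\mathbb{P}^1$-suspension of $X$. This fact is due to Asok--Dubouloz--\O stv\ae r \cite{ADO}. We need to realize the equivalence by a single polynomial map, and we do so in section \ref{sec:hyper}.

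Garkusha's space $\scrK^\sigma(A,B)$ is a colimit of loop spaces of mapping spaces out of infinitely generated algebras. Replacing each of these algebras by the system of its finitely generated subalgebras gives a space $\scrK^\sigma_\ind(A,B)$. Theorem \ref{thm:A} allows us to identify it.

\begin{thm}[Theorem \ref{thm:ind} and Corollary \ref{cor:sphere}]\label{thm:C}
Let $\ell$ be a field, let $V=\Spec A$ be smooth over $\ell$, and let $R$ be a commutative unital $\ell$-algebra. Then
\[\scrK^\sigma_\ind(A,R)\simeq\Map_{\SH(R)}\left(\Sigma^\infty S^0,\Sigma^\infty(V_R)_+\right).\]
In particular, $\scrK^\sigma_\ind(\C,\C)\simeq\Omega^\infty\Sigma^\infty S^0$.
\end{thm}

The passage to ind-algebras cannot be avoided. A short computation (Proposition \ref{prop:strict}) shows that $\pi_0\scrK^\sigma(\C,\C)$ has infinite rank, so the question as literally posed has a negative answer.

Section \ref{sec:prelim} collects what we need about mapping spaces and motivic spectra. Theorems \ref{thm:A} and \ref{thm:B} are proved in section \ref{sec:main}. Section \ref{sec:question} deals with Garkusha's question.

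\section{Preliminaries}\label{sec:prelim}

From now on an \emph{algebra} is a commutative $\ell$-algebra, possibly without unit, and $\otimes$ means $\otimes_\ell$. The unitalization of $A$ is denoted by $A^+$. The \emph{free algebra} on a set $S$ consists of the polynomials in $S$ without constant term. A \emph{Milnor square} is the pullback square of a surjection of algebras along any homomorphism. The functor $B\mapsto\sigma B$ is exact, since $\sigma$ is a free $\ell$-module.

We regard pointed simplicial sets as objects of the $\infty$-category of pointed spaces. Limits, colimits and fibers of spaces are taken in the homotopical sense unless we call them strict. Functor categories are formed in a larger universe.

\subsection{Mapping spaces and multiplication morphisms}\label{sec:mapping}
For an algebra $B$, let $B^\Delta$ be the simplicial algebra $[n]\mapsto B\otimes\ell[t_0,\dots,t_n]/(1-\sum t_i)$. For a simplicial set $Y$, put $B^Y=\Hom(Y,B^\Delta)$. We write
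\[h_C(B)=\Hom(C,B^\Delta)\]
for the simplicial mapping space of \cite{CT}, pointed at zero. A map $Y\to h_C(B)$ is the same as a homomorphism $C\to B^Y$. Let $I=\Delta^1$ and identify $B^I=B[x]$. If $P$ is free on $S$, then $h_P(B)=(B^\Delta)^S$ is a simplicial abelian group, and multiplication by $x$ gives a pointed contraction $h_P(B)\times I\to h_P(B)$.

Let $B^{\fS_m}_r$ be the kernel of $B^{\sd^rI^m}\to B^{\sd^r\partial I^m}$, where $\sd$ is the subdivision functor. The last vertex maps make these algebras into a directed system $B^{\fS_m}_\bullet$. By \cite[Section 2]{RC} we have $B^{\fS_m}_r\cong B\otimes_\Z\Z^{\fS_m}_r$, so that $\sigma(B^{\fS_m}_r)=(\sigma B)^{\fS_m}_r$. We write $[C,D]$ for the set of polynomial homotopy classes of homomorphisms. For directed systems we put $[C_\bullet,D_\bullet]=\lim_i\colim_r[C_i,D_r]$.

\begin{thm}[{\cite[Theorem 3.10]{RC}}]\label{thm:RC}
Regarding a homomorphism $C\to B^{\fS_m}_r$ as a map of pairs $(\sd^rI^m,\sd^r\partial I^m)\to(h_C(B),0)$ gives a natural bijection
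\[[C,B^{\fS_m}_\bullet]\cong\pi_mh_C(B).\]
\end{thm}

The projections and the last vertex map give a map
\begin{equation}\label{eq:sd}\sd^r(I^m\times I)\to(\sd^rI^m)\times I.\end{equation}
Pulling back functions from the two factors and multiplying them defines a homomorphism $\mu:B^{\sd^rI^m}[x]\to B^{\sd^rI^{m+1}}$. It restricts to the \emph{multiplication morphism} of \cite[Section 3.1]{RC}:
\[\mu:(B^{\fS_m}_r)^{\fS_1}_0\to B^{\fS_{m+1}}_r.\]

\subsection{Spectra of functors}\label{sec:spectra}
Let $\cH$ be the $\infty$-category of functors $F$ from algebras to pointed spaces such that $F(0)\simeq *$ and $F(B)\to F(B[x])$ is an equivalence for all $B$. It is closed under limits and filtered colimits. The construction $F\mapsto|F((-)^\Delta)|$ is the universal way of making a functor homotopy invariant. Hence $h_C\in\cH$, and the Yoneda lemma gives
\begin{equation}\label{eq:yoneda}\Map_\cH(h_C,F)\simeq F(C).\end{equation}
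We call $F\in\cH$:
\begin{itemize}
\item \emph{excisive} if it sends Milnor squares to cartesian squares;
\item \emph{finitary} if it preserves filtered colimits;
\item \emph{tame} if $F(R)\to F(\widetilde R)$ is an equivalence whenever $R$ is unital and $\widetilde R$ is a sequential colimit, in unital $R$-algebras, of polynomial rings over $R$ in finitely many variables.
\end{itemize}
Finitary functors are tame, and tame functors are closed under limits and filtered colimits. If $C$ is finitely presented, then $h_C$ is finitary.

Define $\Theta:\cH\to\cH$ by $\Theta F(B)=\Omega F(\sigma B)$. It commutes with limits and filtered colimits, and it preserves excisive functors and finitary functors. A \emph{prespectrum} $H$ is a sequence $H_0,H_1,\dots$ in $\cH$ with maps $s:H_n\to\Theta H_{n+1}$. It is a \emph{spectrum} if these maps are equivalences. The inclusion of spectra into prespectra has the usual left adjoint
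\[(QH)_n=\colim_k\Theta^kH_{n+k};\]
cf.\ \cite[Section 4]{Ho}. For a spectrum $F$ we have
\begin{equation}\label{eq:maps}\Map(QH,F)\simeq\Map(H,F)\simeq\lim_n\Map_\cH(H_n,F_n).\end{equation}
A spectrum is called excisive, finitary or tame if all its terms are.

\subsection{Motivic spectra}\label{sec:motivic}
Let $R$ be a unital algebra and put $\T=S^1\wedge\G$. For a presheaf $E$ of pointed spaces on smooth affine $R$-schemes we have
\[\Omega_\T E(U)=\Omega\fib\left(E(U\times\G)\to E(U)\right).\]
Using $\Omega_\T$ in place of $\Theta$ we obtain $\T$-prespectra and $\T$-spectra of presheaves, a spectrification functor $Q_\T$, and the analogue of \eqref{eq:maps}. An \emph{affine Nisnevich square} is a square of unital rings
\begin{equation}\label{eq:nis}\begin{gathered}\xymatrix{S\ar[r]\ar[d]&S'\ar[d]\\ S_f\ar[r]&S'_f}\end{gathered}\end{equation}
in which $S'$ is \'etale over $S$ and $S/fS\to S'/fS'$ is bijective. By \cite[Proposition 2.3.2, Theorems 3.2.5 and 3.3.4]{AHW1}, Nisnevich sheaves of spaces on smooth $R$-schemes are the same as presheaves on smooth affine $R$-schemes that are trivial on $\emptyset$ and send these squares to cartesian squares. Thus $\SH(R)$ is the $\infty$-category of $\T$-spectra whose terms are $\A^1$-invariant presheaves of this kind.

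We shall use homotopy purity \cite[Section 3, Theorem 2.23]{MV}. For a closed immersion $Z\subseteq Y$ of smooth schemes, it says that $Y/(Y\setminus Z)$ is equivalent to the Thom space of the normal bundle, naturally for transversal morphisms of pairs. The pairs to which we apply it are defined over finitely generated rings, so the noetherian case suffices.

A functor $F\in\cH$ restricts to a presheaf $F|_R$ on smooth affine $R$-schemes. For example, $h_C|_R$ is the singular construction $\Sing$ of the pointed $R$-scheme $\Spec(C^+\otimes R)$. The exact sequence $\sigma B\to B[t^{\pm1}]\to B$ gives a natural map
\[\nu:(\Theta F)|_R\to\Omega_\T(F|_R),\]
which is an equivalence if $F$ is excisive. A prespectrum $H$ therefore restricts to a $\T$-prespectrum $H|_R$ with structure maps $\nu\circ s$.

\begin{lem}\label{lem:restrict}
For every prespectrum $H$ and every $E\in\SH(R)$, the map $H\to QH$ induces an equivalence $\Map((QH)|_R,E)\simeq\Map(H|_R,E)$.
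\end{lem}
\begin{proof}
It suffices to show that the functor $H\mapsto Q_\T(H|_R)$ inverts every map that $Q$ inverts. After shifting indices we need only consider the zeroth term. For $0\le a\le b$ put
\[D(a,b)=\Omega_\T^a\left((\Theta^{b-a}H_b)|_R\right).\]
The structure maps give $D(a,b)\to D(a,b+1)$, and $\nu$ gives $D(a,b)\to D(a+1,b)$ when $a<b$. By naturality of $\nu$ this is a diagram on the poset of pairs $a\le b$, functorial in $H$. The diagonal is cofinal, so its colimit is $Q_\T(H|_R)_0$. On the other hand, the colimit over $b$ for fixed $a$ is $\Omega^a_\T((QH)_a|_R)$. A map inverted by $Q$ thus induces an equivalence on these partial colimits, and hence on the total colimit.
\end{proof}

\section{Main theorem}\label{sec:main}

\subsection{From excision to Nisnevich descent}
We show that an affine Nisnevich square becomes a Milnor square when its initial vertex is replaced by a suitable colimit of polynomial rings.

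\begin{thm}\label{thm:descent}
Let $F\in\cH$ be excisive and tame. Let $S$ be a unital algebra, let $S'$ be a flat, finitely generated, unital $S$-algebra, and let $f\in S$ be such that $S/fS\to S'/fS'$ is bijective. Then $F$ sends the square \eqref{eq:nis} to a cartesian square.

In particular, if $F$ is an excisive tame spectrum, then $F|_R\in\SH(R)$ for every unital algebra $R$.
\end{thm}
\begin{proof}
Let $y_0\in(S')^d$ be a tuple of generators of $S'$. Since $S\to S'/fS'$ is onto, we can choose recursively $b_i\in S^d$ and $y_{i+1}\in(S')^d$ with
\[y_i=b_i+fy_{i+1}.\]
For each $i\ge0$ let $z_i$ be a tuple of $d$ variables. Let $\widetilde S$ be the colimit of the polynomial rings $S[z_i]$ along the maps $z_i\mapsto b_i+fz_{i+1}$. The assignments $z_i\mapsto y_i$ define a surjection $\rho:\widetilde S\to S'$. Let $\fa$ be its kernel.

The $S$-algebra $\widetilde S$ is flat. Modulo $f$ each transition map sends the variables to constants, so $\widetilde S/f\widetilde S=S/fS$. For any flat $S$-algebra $S''$ with $S''/fS''=S/fS$ we have
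\[\ker(f:S''\to S'')=S''\otimes_S\ker(f:S\to S)=\ker(f:S\to S),\]
because the last module is killed by $f$. This applies to both $\widetilde S$ and $S'$. Hence $\rho$ is bijective on the kernel and on the cokernel of multiplication by $f$. By the snake lemma $f$ acts bijectively on $\fa$, so $\fa\to\fa_f$ is an isomorphism. The right hand square below is therefore a Milnor square:
\[\xymatrix{S\ar[r]\ar[d]&\widetilde S\ar@{->>}[r]^-\rho\ar[d]&S'\ar[d]\\ S_f\ar[r]&\widetilde S_f\ar@{->>}[r]&S'_f}\]
By excision $F$ sends it to a cartesian square. By tameness $F$ inverts the horizontal maps of the left hand square. This proves the first assertion, and the second follows from section \ref{sec:motivic}.
\end{proof}

\subsection{Links}\label{sec:links}
The next definition keeps just as much of the universal extension as is needed to prove excision.

\begin{defi}
A \emph{link} from an algebra $C$ to an algebra $D$ consists of a free algebra $P$ and homomorphisms $\pi:P\to C$ and $\iota:D\to\sigma P$ such that $(\sigma\pi)\circ\iota=0$. A \emph{chain} is a sequence of algebras $C_0,C_1,\dots$ with a link from $C_n$ to $C_{n+1}$ for each $n$. A morphism of links, or of chains, is a family of homomorphisms commuting with the maps $\pi$ and $\iota$.
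\end{defi}

A link gives a strictly commutative square of pointed simplicial sets
\begin{equation}\label{eq:link}\begin{gathered}\xymatrix{h_C(B)\ar[r]^-{\pi^*}\ar[d]&h_P(B)\ar[d]^-{y\mapsto(\sigma y)\circ\iota}\\ {*}\ar[r]&h_D(\sigma B)}\end{gathered}\end{equation}
which is natural in $B$ and in the link. Since $h_P(B)$ is contractible, the induced map on horizontal fibers is a map
\[s:h_C\to\Theta h_D.\]
In this way a chain $(C_n)$ determines a prespectrum $(h_{C_n})$.

Let $P\to C[x]$ be the homomorphism sending each generator $p$ to $\pi(p)x$. The composite $D\to\sigma P\to(\sigma C)[x]$ vanishes at $x=0$ and at $x=1$. It is therefore a homomorphism
\[\lambda:D\to(\sigma C)^{\fS_1}_0.\]

\begin{lem}\label{lem:Lambda}
Under the bijections of Theorem \ref{thm:RC}, the map $\pi_m(s)$ is the function
\[\Lambda:[C,B^{\fS_m}_\bullet]\to[D,(\sigma B)^{\fS_{m+1}}_\bullet],\qquad\Lambda(f)=\mu\circ(\sigma f)^{\fS_1}_0\circ\lambda.\]
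Here the new loop coordinate is written last.
\end{lem}
\begin{proof}
Compute the horizontal fiber in \eqref{eq:link} with the contraction of section \ref{sec:mapping}. This shows that $s$ is adjoint to the composite
\[h_C(B)\times I\to h_P(B)\to h_D(\sigma B),\]
where the first map applies $\pi^*$ and multiplies the value of each generator by $x$. Let $f:C\to B^{\fS_m}_r$, regarded as a map $\sd^rI^m\to h_C(B)$. The map \eqref{eq:sd} preserves boundaries and commutes with the last vertex maps to $I^{m+1}$. Hence $\pi_m(s)[f]$ is represented by
\[\sd^rI^{m+1}\to(\sd^rI^m)\times I\xrightarrow{f\times\id}h_C(B)\times I\to h_P(B)\to h_D(\sigma B).\]
The composite of the first three arrows is the homomorphism $P\to B^{\sd^rI^{m+1}}$ sending each generator $p$ to $\mu(f(\pi(p))x)$. Tensoring it with $\sigma$ and composing with $\iota$ gives $\Lambda(f)$.
\end{proof}

\begin{prop}[{cf.\ \cite[Excision Theorem A]{G1}}]\label{prop:excision}
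Let $(C_{n,0})_n\to(C_{n,1})_n\to\cdots$ be a sequence of morphisms of chains, possibly constant. Let $H$ be the prespectrum with $H_n=\lim_ih_{C_{n,i}}$. Then $QH$ is excisive. If all the $C_{n,i}$ are finitely presented, then $QH$ is also tame.
\end{prop}
\begin{proof}
Let $\scrE:\fa\to B\to\bar B$ be a short exact sequence of algebras. For $F\in\cH$ write $F\langle\scrE\rangle=\fib(F(B)\to F(\bar B))$, and let $\kappa:F(\fa)\to F\langle\scrE\rangle$ be the canonical map. For a link from $C$ to $D$ we first construct a map $\delta$ making both triangles below commute:
\begin{equation}\label{eq:delta}\begin{gathered}\xymatrix@C=4em{h_C(\fa)\ar[r]^-s\ar[d]_-\kappa&(\Theta h_D)(\fa)\ar[d]^-\kappa\\ h_C\langle\scrE\rangle\ar[r]_-s\ar[ur]^-\delta&(\Theta h_D)\langle\scrE\rangle}\end{gathered}\end{equation}

Let $\cQ$ be a strictly commutative square of pointed simplicial sets. Write $a(\cQ)$ for the homotopy fiber of the map from its initial vertex to the strict pullback of the other three. Define $b(\cQ)$ in the same way using the homotopy pullback, so that $b(\cQ)$ is the total fiber. There is a natural map $a(\cQ)\to b(\cQ)$. The vertical arrows of \eqref{eq:link} give a morphism $\cQ_1\to\cQ_2$ between the squares
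\[\cQ_1:\ \vcenter{\xymatrix{h_C(B)\ar[r]\ar[d]&h_P(B)\ar[d]\\ h_C(\bar B)\ar[r]&h_P(\bar B)}}\qquad\qquad
\cQ_2:\ \vcenter{\xymatrix{{*}\ar[r]\ar[d]&h_D(\sigma B)\ar[d]\\ {*}\ar[r]&h_D(\sigma\bar B)}}\]
We make three observations.
\begin{enumerate}
\item Taking horizontal fibers first identifies $b(\cQ_1)\to b(\cQ_2)$ with the bottom arrow of \eqref{eq:delta}.
\item The map $h_P(B)\to h_P(\bar B)$ is a surjection of simplicial abelian groups, hence a Kan fibration. So $a(\cQ_1)\to b(\cQ_1)$ is an equivalence.
\item The strict pullback in $\cQ_2$ is $h_D(\sigma\fa)$. So $a(\cQ_2)\to b(\cQ_2)$ is the right hand arrow of \eqref{eq:delta}.
\end{enumerate}
Define $\delta$ as the composite $b(\cQ_1)\simeq a(\cQ_1)\to a(\cQ_2)$. The lower triangle commutes by construction. For the sequence $\fa\to\fa\to0$ the maps $\kappa$ are identities, so $\delta=s$ in that case. Naturality of $\delta$ for the morphism from this sequence to $\scrE$ now gives the upper triangle.

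The map $\delta$ and both homotopies are functorial in the link. Passing to the limit over $i$, we obtain the same diagram for $s:H_n\to\Theta H_{n+1}$. Put $F=QH$. Apply this diagram, with $n+k$ in place of $n$, to the sequence $\sigma^k\scrE$. Then loop $k$ times and let $k$ tend to infinity. It follows that $\kappa:F_n(\fa)\to F_n\langle\scrE\rangle$ is bijective on all homotopy groups at the base point, for all $n$ and $\scrE$. Since $F_n\simeq\Theta F_{n+1}$, this map is obtained by looping another map with the same property. Hence it is an equivalence.

A Milnor square is a morphism of short exact sequences that is bijective on kernels. By what we have shown, its image under $F_{n+1}(\sigma-)$ has contractible total fiber. Looping such a square makes it cartesian, so $F_n$ is excisive.

Finally, if the $C_{n,i}$ are finitely presented, then $F_n=\colim_k\lim_i\Theta^kh_{C_{n+k,i}}$ is a filtered colimit of limits of finitary functors. Thus it is tame.
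\end{proof}

\subsection{Hypersurfaces}\label{sec:hyper}
Call a polynomial $g\in\ell[p]=\ell[p_1,\dots,p_d]$ \emph{smooth} if $g(0)=0$ and $g,\partial_1g,\dots,\partial_dg$ generate the unit ideal. Let $X_g\subseteq\A^d$ be its zero scheme, a smooth $\ell$-scheme pointed at the origin. Let $P$ be the free algebra on $p_1,\dots,p_d$ and put $A_g=P/g\ell[p]$. Then $X_g=\Spec A_g^+$, and $\Hom(A_g,B)$ is the set of zeros of $g$ in $B^d$.

If $g$ is smooth, then so is
\[g'(p,u,v)=g(p)-u(1+v).\]
We now construct a link from $A_g$ to $A_{g'}$. In terms of $w=1+v$, the scheme $X_{g'}$ has equation $uw=g(p)$ and base point $(p,u,w)=(0,0,1)$. Consider the polynomial
\[\Gamma(p,a,y)=\frac{g(p+ya)-g(p)}{y},\]
where $a$ is a tuple of $d$ variables. Note that $\Gamma(p,a,0)=\sum a_i\partial_ig(p)$. For $a\in\A^d$ we have the following automorphisms of $X_{g'}$, familiar from the work of Kaliman--Zaidenberg \cite{KZ}:
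\begin{align*}
\alpha_a(p,u,w)&=(p+ua,\ u,\ w+\Gamma(p,a,u)),\\
\beta_a(p,u,w)&=(p+wa,\ u+\Gamma(p,a,w),\ w).
\end{align*}
Choose $\xi\in\ell[p]^d$ with $\sum\xi_i\partial_ig\equiv1\pmod g$. Define $\Phi:\A^d\times\G\to X_{g'}$ by
\begin{equation}\label{eq:Phi}\Phi(p,t)=\beta_{-p}\,\alpha_{(1-t)\xi(p)}\left(p,\ g(p)t^{-1},\ t\right),\end{equation}
where both subscripts refer to the argument $(p,t)$ of $\Phi$. For $t=1$ we get
\[\Phi(p,1)=\beta_{-p}(p,g(p),1)=(0,0,1).\]
If $g(p)=0$, then for every $t$, invertible or not, we get
\begin{equation}\label{eq:const}\beta_{-p}\,\alpha_{(1-t)\xi(p)}(p,0,t)=\beta_{-p}(p,0,1)=(0,0,1).\end{equation}
Thus $\Phi^*$ sends $A_{g'}$ to elements of $\ell[p,t^{\pm1}]$ that vanish at $t=1$ and modulo $g$. Such elements form the kernel of $\sigma\otimes\ell[p]\to\sigma\otimes\ell[p]/(g)$, which is also the kernel of $\sigma P\to\sigma A_g$. Hence the projection $\pi:P\to A_g$ and $\iota=\Phi^*:A_{g'}\to\sigma P$ form a link.

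\begin{lem}[cf.\ \cite{ADO}]\label{lem:susp}
Let $R$ be a unital algebra. The morphism $\T\wedge\Sing X_g\to\Sing X_{g'}$ adjoint to $\nu\circ s:h_{A_g}|_R\to\Omega_\T(h_{A_{g'}}|_R)$ becomes an equivalence in $\SH(R)$.
\end{lem}
\begin{proof}
We work over $R$ and write $X=X_g$ and $X'=X_{g'}$. The restriction of \eqref{eq:link} is obtained by applying $\Sing$ to a square of presheaves. The top arrow of that square is $X\subseteq\A^d$, and its right hand arrow is the adjoint of $\Phi:\A^d\wedge\G\to X'$. So, under the $\A^1$-equivalence $\A^d/X\simeq S^1\wedge X$, the morphism in the statement is
\begin{equation}\label{eq:Phibar}\Phi:(\A^d/X)\wedge\G\to X'.\end{equation}

Let $W$ be the union of the subpresheaves $\A^d\times\G$ and $X\times\A^1$ of $\A^d\times\A^1$, pointed at $(0,1)$. Define $\varphi:W\to X'$ by $(p,t)\mapsto(p,g(p)t^{-1},t)$ on the first piece and by $(p,t)\mapsto(p,0,t)$ on the second. It identifies $\A^d\times\G$ with the open subscheme $\{w\ne0\}$. On quotients it induces
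\[(X\times\A^1)/(X\times\G)\to X'/\{w\ne0\}.\]
The closed subscheme $\{w=0\}$ of $X'$ is $X\times\A^1$, with coordinate $u$ on the second factor. Its normal bundle is trivialized by $w$, and $\varphi^*w=t$. By purity the last map is $\T\wedge X_+\to\T\wedge(X\times\A^1)_+$, induced by the zero section. This is an equivalence, so $\varphi$ is a stable equivalence.

The formula $\beta_{-xp}\,\alpha_{x(1-t)\xi(p)}\,\varphi(p,t)$, with $x\in\A^1$, defines a pointed $\A^1$-homotopy from $\varphi$ to a map $\varphi_1:W\to X'$ that extends $\Phi$. By \eqref{eq:const} and the line before it, $\varphi_1$ is constant on
\[W_0=(\A^d\times1)\cup(X\times\A^1).\]
The presheaf $W_0$ is the pushout of $\A^d\leftarrow X\to X\times\A^1$, so it is $\A^1$-contractible. Therefore $\varphi_1$ induces a stable equivalence $W/W_0\to X'$. This is the map \eqref{eq:Phibar}.
\end{proof}

The next lemma shows that hypersurfaces are enough. It is a relative version of the models of spheres in \cite{ADF}.

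\begin{lem}\label{lem:all}
For every smooth affine $\ell$-scheme $V$ there are a smooth polynomial $g$ and an integer $c\ge0$ such that $\Sigma^\infty X_g\simeq\Sigma^\infty(\T^{\wedge c}\wedge V_+)$ in $\SH(\ell)$.
\end{lem}
\begin{proof}
Embed $V$ in some $\A^a$ and replace it by the total space of its normal bundle. This does not change its $\A^1$-homotopy type, and it makes the tangent bundle trivial of rank $a$. Choose closed embeddings $V\subseteq\A^c\subseteq\A^{c+a}$, the second one linear. The normal bundle of $V$ in $\A^{c+a}$ is then trivial of rank $c$. Let $f_1(z),\dots,f_b(z)$ generate the ideal of $V$ in $\A^{c+a}$, and put
\[g(z,y,e)=\sum_{j=1}^by_jf_j(z)+e^2-e.\]
Since $(2e-1)^2=1+4(e^2-e)$, the polynomial $g$ and its derivatives with respect to $y$ and $e$ generate the unit ideal. Hence $g$ is smooth, and so is the projection $\pr:X_g\to\A^{c+a}$.

Let $U=\A^{c+a}\setminus V$. Where $f_j$ is invertible we can solve for $y_j$. Thus $\pr^{-1}(U)\to U$ is Zariski locally a product with an affine space, and so it is a motivic equivalence. The scheme $\pr^{-1}(V)$ is the disjoint union of $Z_0$ and $Z_1$, where $Z_i=V\times\A^b\times\{e=i\}$. The normal bundles of the $Z_i$ are pulled back from that of $V$. By purity $\pr$ induces an equivalence
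\[(X_g\setminus Z_1)/\pr^{-1}(U)\to\A^{c+a}/U.\]
It follows that $X_g\setminus Z_1\to\A^{c+a}$ is a stable equivalence. Since $X_g\setminus Z_1$ contains the base point, another application of purity gives
\[\Sigma^\infty X_g\simeq\Sigma^\infty\left(X_g/(X_g\setminus Z_1)\right)\simeq\Sigma^\infty(\T^{\wedge c}\wedge V_+).\qedhere\]
\end{proof}

\subsection{Main theorem}
Let $g$ be a smooth polynomial. Put $g_0=g$ and $g_{n+1}=(g_n)'$, and write $X_n=X_{g_n}$, $A_n=A_{g_n}$ and $X=X_0$. The $A_n$ are the algebras of Theorem \ref{thm:A}, and the links of section \ref{sec:hyper} make them into a chain. Let $N$ be the spectrification of the prespectrum $(h_{A_n})$, so that
\[N_n(B)=\colim_k\Omega^k\Hom\left(A_{n+k},(\sigma^kB)^\Delta\right).\]

\begin{thm}\label{thm:main}
The spectrum $N$ is finitary and excisive, and the following hold.
\begin{enumerate}
\item For every unital algebra $R$, the map $X_R\to N_0|_R$ induces an equivalence $\Sigma^\infty X_R\simeq N|_R$ in $\SH(R)$.
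\item For all $m,q\in\Z$ there is an isomorphism \eqref{eq:main}, natural in $R$. The transition functions are the functions $\Lambda$ of Lemma \ref{lem:Lambda}.
\item For every excisive tame spectrum $F$, restriction gives an equivalence
\[\Map(N,F)\simeq\Map_{\SH(\ell)}(N|_\ell,F|_\ell).\]
\end{enumerate}
\end{thm}
\begin{proof}
The algebras $A_n$ are finitely presented, so $N$ is finitary. It is excisive by Proposition \ref{prop:excision}. By Theorem \ref{thm:descent}, $N|_R$ is an object of $\SH(R)$.

Let $E\in\SH(R)$. By Lemma \ref{lem:restrict} and the $\A^1$-invariance of $E$ we have
\begin{equation}\label{eq:tower}\Map_{\SH(R)}(N|_R,E)\simeq\lim_n\Map_*((X_n)_R,E_n).\end{equation}
The maps in this tower are equivalences by Lemma \ref{lem:susp}. So the limit is $\Map_*(X_R,E_0)$, which proves (1).

To prove (2), choose $a\ge0$ with $m+a\ge2$ and $q+a\ge0$. By (1) and excision, the left hand side of \eqref{eq:main} is
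\[\pi_{m+a}N_a(\sigma^{q+a}R)\cong\colim_{n\ge a}\pi_{m+n}h_{A_n}(\sigma^{q+n}R).\]
Theorem \ref{thm:RC} and Lemma \ref{lem:Lambda} identify this colimit with the right hand side. The isomorphism is natural because the maps $X_R\to N_0|_R$ are compatible with base change.

For (3), we have $\Map(N,F)\simeq\lim_nF_n(A_n)$ by \eqref{eq:yoneda} and \eqref{eq:maps}. In terms of \eqref{eq:tower}, restriction is the limit of the maps
\[F_n(A_n)\to\Map_*(X_n,F_n|_\ell)=\fib\left(F_n(A_n^+)\to F_n(\ell)\right).\]
These are equivalences because $F$ is excisive.
\end{proof}

\begin{exa}
Take $g=e^2-e$, so that $X=S^0$. For any commutative unital ring $R$, a stable map $S^m\wedge\G^{\wedge q}\to S^0$ over $R$ is represented, for some $n$ and $r$, by a solution of
\[e^2-e=\sum_{i=1}^n(u_i+u_iv_i)\]
in the ring $(\sigma^{n+q}R)^{\fS_{n+m}}_r$. Passing from $n$ to $n+1$ replaces a solution $p$ by $\Phi(xp,t)$. Here $\Phi$ is the map \eqref{eq:Phi} for $g_n$, written in the coordinates $(p,u,v)$, while $x$ is a new cube coordinate and $t$ is a new Laurent variable. Two solutions give the same stable map if and only if they become polynomially homotopic after increasing $n$ and $r$.
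\end{exa}

\section{Garkusha's question}\label{sec:question}

In this section $\ell$ is a field.

\subsection{The universal chain}
For an algebra $C$, let $TC=\bigoplus_{n\ge1}\mathrm{Sym}^nC$ and let $JC$ be the kernel of the canonical surjection $TC\to C$. The algebra $TC$ is free on any basis of $C$. Fix an algebra $A$ and put
\[C_0=A,\qquad C_{n+1}=\sigma JC_n.\]
The maps $TC_n\to C_n$ and $C_{n+1}\subseteq\sigma TC_n$ make $(C_n)$ into a chain. Let $K=(h_{C_n})$ be the associated prespectrum.

\begin{lem}\label{lem:universal}
For every excisive spectrum $F$, evaluation at $\id_A$ gives an equivalence $\Map(K,F)\simeq F_0(A)$.
\end{lem}
\begin{proof}
By \eqref{eq:yoneda} and \eqref{eq:maps} we have $\Map(K,F)\simeq\lim_nF_n(C_n)$. For $F'\in\cH$ there are two natural maps $F'(C_{n+1})\to\Omega F'(\sigma C_n)$. The first is induced by $s:h_{C_n}\to\Theta h_{C_{n+1}}$. The second comes from the exact sequence
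\[C_{n+1}\to\sigma TC_n\to\sigma C_n,\]
whose middle term is contracted by multiplying the generators of $TC_n$ by $x$. For $F'=h_{C_{n+1}}$, both maps send the identity to the loop $\lambda$, up to orientation. By \eqref{eq:yoneda} they agree up to orientation for all $F'$. The second map is an equivalence when $F'$ is excisive. Hence all the maps in the tower $(F_n(C_n))$ are equivalences.
\end{proof}

By Proposition \ref{prop:excision} and this lemma, $QK$ is the excisive spectrum freely generated by a point at $A$. This universal property also characterizes the diagonal of Garkusha's fibrant replacement for the suspension bispectrum of $A$ \cite{G2}. Thus
\[(QK)_0(B)=\colim_n\Omega^n\Hom\left(C_n,(\sigma^nB)^\Delta\right)\]
is a model for the commutative version of his space $\scrK^\sigma(A,B)$.

\subsection{Passing to ind-algebras}\label{sec:ind}
Suppose now that $A$ is unital and smooth, and put $V=\Spec A$. Every $C_n$ has countable dimension. Enumerate a basis of each, and define finitely generated subalgebras $C_{n,i}\subseteq C_n$ by induction on $n$, as follows. Put $C_{0,i}=A$. Let $P_{n,i}\subseteq TC_n$ be free on those of the first $i$ basis vectors of $C_n$ that lie in $C_{n,i}$. Let $C_{n+1,i}$ be generated by those of the first $i$ basis vectors of $C_{n+1}$ that lie in $\sigma P_{n,i}$.

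These algebras increase with $i$, and $C_n=\bigcup_iC_{n,i}$. So $C_{n,\bullet}$ is cofinal among the finitely generated subalgebras of $C_n$. For each $i$, the $P_{n,i}$ make $(C_{n,i})_n$ into a chain of finitely presented algebras. The following definition borrows from strong shape theory \cite{EH}.

\begin{defi}
Let $G$ be the prespectrum with $G_n=\lim_ih_{C_{n,i}}$, and put
\[\scrK^\sigma_\ind(A,B)=(QG)_0(B)=\colim_n\Omega^n\lim_i\Hom\left(C_{n,i},(\sigma^nB)^\Delta\right).\]
\end{defi}

Restriction of homomorphisms gives a map of prespectra $\tau:K\to G$. Its components correspond to points $\tau_n\in G_n(C_n)$.

\begin{thm}\label{thm:ind}
For every unital algebra $R$ there is an equivalence $(QG)|_R\simeq\Sigma^\infty(V_R)_+$ in $\SH(R)$. Moreover, for all $m,q\in\Z$,
\[\Hom_{\SH(R)}\left(S^m\wedge\G^{\wedge q},\Sigma^\infty(V_R)_+\right)\cong\colim_n\left[C_{n,\bullet},(\sigma^{n+q}R)^{\fS_{n+m}}_\bullet\right].\]
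\end{thm}
\begin{proof}
Choose $g$ and $c$ as in Lemma \ref{lem:all}, and let $N$ be the spectrum of Theorem \ref{thm:main}. Let $M$ be the shifted spectrum, determined by $M_{n+c}=N_n$. Then $M$ is finitary and excisive, and $M|_R\simeq\Sigma^\infty(V_R)_+$ for every $R$. By Theorem \ref{thm:main}(3) there is a point $\eta_0\in M_0(A)$ such that evaluation at $\eta_0$ gives
\begin{equation}\label{eq:univM}\Map(M,F)\simeq F_0(A)\end{equation}
for every excisive tame spectrum $F$. We shall prove that $M\simeq QG$.

\emph{Step 1: a map $\psi:M\to QG$.} The spectrum $QG$ is excisive and tame by Proposition \ref{prop:excision}. By \eqref{eq:univM} there is a map $\psi$ sending $\eta_0$ to the image of $\tau_0$. By Lemma \ref{lem:universal}, $\eta_0$ extends to a map $\eta:K\to M$, with components $\eta_n\in M_n(C_n)$. The same lemma shows that $\psi\eta$ is homotopic to $K\to G\to QG$. So $\psi(\eta_n)$ is the image of $\tau_n$ in $\pi_0(QG)_n(C_n)$ for every $n$.

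\emph{Step 2: maps out of $G_n$.} Let $(F_j)$ be a tower of finitary objects of $\cH$, with limit $F$. By \eqref{eq:yoneda}, the space of morphisms of pro-objects from $(h_{C_{n,i}})_i$ to $(F_j)_j$ is
\[\lim_j\colim_iF_j(C_{n,i})\simeq\lim_jF_j(C_n)\simeq F(C_n).\]
A morphism of pro-objects induces a map $G_n\to F$ on limits, and we call such a map \emph{continuous}. The displayed equivalence is given by evaluating this map at $\tau_n$. Hence every point of $F(C_n)$ is the value at $\tau_n$ of a continuous map, and two continuous maps with the same value in $\pi_0F(C_n)$ are homotopic. This applies when $F$ is finitary, using the constant tower. It also applies to $F=\Theta^kG_{n+k}$, and the iterated structure map $s^k:G_n\to\Theta^kG_{n+k}$ is continuous.

\emph{Step 3: $\psi$ has a left inverse.} Let $\phi_n:G_n\to M_n$ be the continuous map with $\phi_n(\tau_n)=\eta_n$. The two maps $s\circ\phi_n$ and $\Theta\phi_{n+1}\circ s$ from $G_n$ to $\Theta M_{n+1}$ are continuous. They agree at $\tau_n$, because $\tau$ and $\eta$ are maps of prespectra. So they are homotopic. A choice of homotopies makes the $\phi_n$ into a map of prespectra, which extends to $\phi:QG\to M$. Since $\phi\psi(\eta_0)=\eta_0$, we have $\phi\psi\simeq\id$ by \eqref{eq:univM}.

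\emph{Step 4: $\psi$ is an equivalence.} Fix $n$. As $M_n$ is finitary, $\eta_n$ is the image of some $\eta'\in\pi_0M_n(C_{n,i})$. The class $\psi(\eta')$ is represented by some $\zeta\in\pi_0(\Theta^kG_{n+k})(C_{n,i})$. By Step 1, after increasing $k$ we may assume that the image of $\zeta$ in $\pi_0(\Theta^kG_{n+k})(C_n)$ is $s^k(\tau_n)$. The composite
\begin{equation}\label{eq:factor}G_n\xrightarrow{\pr_i}h_{C_{n,i}}\xrightarrow{\zeta}\Theta^kG_{n+k}\end{equation}
is continuous and sends $\tau_n$ to $s^k(\tau_n)$. By Step 2 it is homotopic to $s^k$. It follows that the canonical map $G_n\to(QG)_n$ is homotopic to $\psi_n\circ\eta'\circ\pr_i$.

Every homotopy class of $(QG)_a(B)$ comes from $\Theta^{n-a}G_n(B)$ for some $n\ge a$. By the factorization just obtained, it lies in the image of $\Theta^{n-a}\psi_n\simeq\psi_a$. Together with Step 3, this shows that each $\psi_a$ is bijective on homotopy groups at the base point. Since $\psi_a\simeq\Theta\psi_{a+1}$, the map $\psi$ is an equivalence. This proves the first assertion.

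\emph{Step 5: the formula.} As in the proof of Theorem \ref{thm:main}(2), the left hand side is $\colim_n\pi_{m+n}G_n(\sigma^{q+n}R)$. For $j\ge2$, the Milnor sequence and Theorem \ref{thm:RC} give surjective homomorphisms
\[\pi_jG_n(B)\to\lim_i\pi_jh_{C_{n,i}}(B)\cong[C_{n,\bullet},B^{\fS_j}_\bullet].\]
By Lemma \ref{lem:Lambda} they carry the structure maps to the functions $\Lambda$. Their kernels are killed by $s^k$ for large $k$, since $s^k$ factors as in \eqref{eq:factor}. Hence they induce an isomorphism on the colimit over $n$.
\end{proof}

\begin{cor}\label{cor:sphere}
If $\ell$ is algebraically closed of characteristic zero, then $\scrK^\sigma_\ind(\ell,\ell)\simeq\Omega^\infty\Sigma^\infty S^0$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:ind}, the left hand side is the space of endomorphisms of the sphere spectrum in $\SH(\ell)$. By \cite[Theorem 1]{Le}, the constant functor from the classical stable homotopy category to $\SH(\ell)$ is fully faithful for such a field.
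\end{proof}

\subsection{The original space}
We finish by checking that the modification in section \ref{sec:ind} is necessary. Garkusha defines $\scrK^\sigma$ relative to an admissible category $\Re$ of algebras. Let $D(\Re)$ be the target of the universal excisive homotopy invariant homology theory on $\Re$. By the construction in \cite{G2} and by \cite[Comparison Theorem B]{G1},
\[\pi_0\scrK^\sigma(\ell,\ell)=\colim_n\Hom_{D(\Re)}(\sigma^{\otimes n},\sigma^{\otimes n}),\]
where the transition maps tensor with $\sigma$.

\begin{prop}\label{prop:strict}
For every category $\Re$ of commutative algebras for which it is defined, the group $\pi_0\scrK^\sigma(\ell,\ell)$ has infinite rank.
\end{prop}
\begin{proof}
Consider the endomorphisms $t\mapsto t^d$ of $\sigma$, for $d\ge1$. To see that their classes are linearly independent, it suffices to show that distinct nonzero homomorphisms from $\sigma^{\otimes n}$ to $L=\ell[t_1^{\pm1},\dots,t_n^{\pm1}]$ are linearly independent in $D(\Re)$. By universality we may enlarge $\Re$ to contain all commutative algebras below a large cardinal. Then \cite[Comparison Theorem B]{G1} gives
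\[\Hom_{D(\Re)}(C,L)=\colim_k\pi_kh_{J^kC}(L).\]
The transition maps are those induced by the square \eqref{eq:link} with $\sigma$ omitted, by the computation in Lemma \ref{lem:Lambda}.

Let $L'$ be a noetherian normal domain, such as $L^{\Delta^j}$. If $\fa$ is an ideal of an algebra $B$, then every nonzero homomorphism $f:\fa\to L'$ extends uniquely to $B$. Indeed, choose $a\in\fa$ with $f(a)\ne0$. The formula $\bar f(b)=f(ab)/f(a)$ defines the unique extension with values in the fraction field. Since $f(a)\bar f(b)^i\in L'$ for all $i$, the element $\bar f(b)$ is integral over $L'$, and so it lies in $L'$.

Applied to $JC\subseteq TC$, this gives $h_{JC}(L)=h_{TC}(L)/h_C(L)\simeq\Sigma h_C(L)$ for every $C$. Thus $\Hom_{D(\Re)}(C,L)$ is the zeroth stable homotopy group of $h_C(L)$. Applied to $\sigma^{\otimes n}\subseteq L$, it shows that a nonzero $j$-simplex of $h_{\sigma^{\otimes n}}(L)$ is given by $n$ units of $L^{\Delta^j}$. These units lie in $L$, so $h_{\sigma^{\otimes n}}(L)$ is discrete. Hence $\Hom_{D(\Re)}(\sigma^{\otimes n},L)$ is free abelian on the nonzero homomorphisms $\sigma^{\otimes n}\to L$.
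\end{proof}

\begin{rem}
The construction of $QG$ makes sense for any finitely generated algebra $A$. Proposition \ref{prop:excision} and Theorem \ref{thm:descent} still show that $(QG)|_\ell$ is a motivic spectrum. Our identification of it uses the smoothness of $A$, and we do not know which spectrum one obtains when $A$ is singular.
\end{rem}

\end{document}
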